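\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\QQ}{\mathsf Q}
\newcommand{\bd}{\mathbf d}
\newcommand{\bv}{\mathbf v}
\newcommand{\bm}{\mathbf m}
\newcommand{\bM}{\mathbf M}
\newcommand{\g}{\mathfrak g}
\newcommand{\F}{\mathscr F}
\newcommand{\N}{\mathscr N}
\newcommand{\Ns}{\mathscr N^{\mathrm s}}
\newcommand{\Nset}{\mathscr N^{\mathrm{set}}}
\newcommand{\la}{\leftarrow}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}
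\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Spec}{Spec}

\title{Coxeter Relations and Existence of Stable Points\\
for Quiver Varieties with Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Yamakawa's reflection functors for quiver varieties with
multiplicities to the largest possible range of parameters, also in the
presence of a stability parameter, and prove that they satisfy the Coxeter
relations. The proof gives the same relations for quiver schemes, as
conjectured by Terada and Yamakawa. We then determine, for all multiplicities
and all complex parameters, exactly when Yamakawa's variety is nonempty. The
answer is Crawley-Boevey's criterion with the set of roots replaced by a subset
defined by a parabolic subgroup of the Weyl group.
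\end{abstract}

\section{Introduction}

The spaces studied in this article depend on the following data:
\begin{itemize}\itemsep=0pt
\item a finite quiver $\QQ$ without loops, with vertex set $I$ and with $a_{ij}$
edges between $i$ and $j$;
\item multiplicities $\bd=(d_i)\in\Z_{>0}^I$;
\item principal parts $\lambda_i=\lambda_{i,1}z^{-1}+\dots+\lambda_{i,d_i}z^{-d_i}$,
$i\in I$, with residues $\res\lambda=(\lambda_{i,1})\in\C^I$;
\item a vector $\bv=\sum v_i\alpha_i\in\Z^I$, where $(\alpha_i)$ is the standard basis.
\end{itemize}
From these Yamakawa \cite{Y} built a set-theoretical symplectic quotient
$\Nset(\lambda,\bv)$ by a group which is in general not reductive. Its stable
locus $\Ns(\lambda,\bv)$, the \emph{quiver variety with multiplicities}, is
either empty or a holomorphic symplectic manifold of dimension $2p(\bv)$, where
\[
(\alpha_i,\alpha_j)=2d_i\delta_{ij}-d_ia_{ij}d_j,\qquad
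p(\bv)=1-\tfrac12(\bv,\bv).
\]
The moduli spaces of connections behind the Painlev\'e equations II--VI are
examples. Let $W$ be the Weyl group of the symmetrizable Cartan matrix
$c_{ij}=2\delta_{ij}-a_{ij}d_j$. It acts on $\bv$ by the simple reflections
$s_i$, and on $\lambda$ by
\[
r_i(\lambda)_i=-\lambda_i,\qquad
r_i(\lambda)_j=\lambda_j+a_{ij}d_j\lambda_{i,1}z^{-1}\quad(j\ne i).
\]
The main theorem of \cite{Y} provides, when $\lambda_{i,d_i}\neq0$, a bijection
$\F_i\colon\Nset(\lambda,\bv)\to\Nset(r_i\lambda,s_i\bv)$, the \emph{reflection
functor}, which is a symplectomorphism on the stable loci. It leaves open what
happens when $\lambda_{i,d_i}=0$, whether the $\F_i$ satisfy the relations of $W$,
and when the varieties are nonempty. We answer these three questions.

We allow a stability parameter $\theta\in\mathbb R^I$, on which $W$ acts dually
to its action on $\bv$. The resulting manifold $\N^\theta(\lambda,\bv)$ is
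$\Ns(\lambda,\bv)$ for $\theta=0$. Call $i\in I$ \emph{admissible} for
$(\lambda,\theta,\bv)$ if
\[
\lambda_{i,d_i}\ne0\qquad\text{or}\qquad\theta_i\ne0\qquad\text{or}\qquad
(\bv,\alpha_i)=0 .
\]

\begin{Theorem}[see Sections~\ref{sec:ref} and~\ref{sec:cox}]\label{thm:A}
Let $(\QQ,\bd)$ be any quiver with multiplicities.
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] If $i$ is admissible, there is a symplectomorphism
\[
\F_i\colon\ \N^\theta(\lambda,\bv)\xrightarrow{\ \simeq\ }
\N^{s_i\theta}(r_i\lambda,s_i\bv).
\]
For $\theta=0$ and $\lambda_{i,d_i}\ne0$ it is the one of \cite{Y}.
\item[\rm(ii)] If $i$ is not admissible, at least one of these two manifolds is empty.
\item[\rm(iii)] A composite $\F_{i_l}\cdots\F_{i_1}$ of admissible steps starting at
$(\lambda,\theta,\bv)$ depends only on the element $s_{i_l}\cdots s_{i_1}$ of $W$.
\end{enumerate}
\end{Theorem}

In particular, if $\theta$ vanishes on no real root, then all of $W$ acts,
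whatever $\lambda$ is.

The Coxeter relations were predicted in \cite[Remark~4.6]{Y}. Terada and
Yamakawa \cite{TY} later constructed reflection functors, again for nonzero top
coefficient, on the \emph{quiver schemes} of Hausel, Wong and Wyss \cite{HWW},
which realize all symmetrizable Cartan matrices. They conjectured the Coxeter
relations in that setting. Both predictions hold, with no stability assumption.

\begin{Theorem}[see Section~\ref{sec:schemes}]\label{thm:B}
Let $i\ne j$ and suppose that $s_is_j$ has finite order $m_{ij}$. Then
$(\F_i\F_j)^{m_{ij}}=\mathrm{Id}$ on $\Nset(\lambda,\bv)$ whenever the left-hand
side is defined. The same relation holds, as an identity of morphisms of
schemes, for the reflection functors of quiver schemes.
\end{Theorem}

For nonemptiness, \cite[Proposition~4.8]{Y} gives the necessary condition that
$\bv$ be a positive root. To state the exact condition, let $F$ be the set of
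nonzero $\beta\in\Z^I_{\ge0}$ with connected support and $(\beta,\alpha_i)\le0$
for all $i$, and put
\begin{align*}
W_\lambda&=\langle\, s_i\mid d_i=1\ \text{or}\ \lambda_{i,d_i}\ne0\,\rangle\subset W,\\
\Delta_\lambda&=\bigl\{\,\beta\in W_\lambda\bigl(F\cup\{\alpha_j\mid d_j=1\}\bigr)
\bigm|\beta\in\Z_{\ge0}^I,\ \beta\cdot\res\lambda=0\,\bigr\}.
\end{align*}
The elements of $\Delta_\lambda$ are positive roots \cite[Theorem~5.4]{Kac} with $p\ge0$.

\begin{Theorem}[see Section~\ref{sec:exist}]\label{thm:C}
For any $\QQ$, $\bd$, $\lambda$ and $\bv$, the manifold $\Ns(\lambda,\bv)$ is
nonempty if and only if $\bv\in\Delta_\lambda$ and
\begin{equation}\label{eq:ineq}
p(\bv)>p(\beta_1)+\dots+p(\beta_n)
\end{equation}
for every decomposition $\bv=\beta_1+\dots+\beta_n$ with $n\ge2$ and all
$\beta_k\in\Delta_\lambda$.
\end{Theorem}

Theorem~\ref{thm:C} concerns $\theta=0$ only, and we do not address the
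connectedness of $\Ns(\lambda,\bv)$.

Let us indicate what was known. If all $d_i=1$, the Weyl group action is due to
Lusztig, Maffei and Nakajima \cite{Lu,Ma,Na} (see also \cite{CBK}), and
Theorem~\ref{thm:C} is due to Crawley-Boevey \cite{CB1}. Geiss, Leclerc and
Schr\"oer \cite{GLS1} defined reflection functors for generalized preprojective
algebras, which correspond to $\lambda=0$. Negu\c{t} \cite{Ne} recently proved the
quartic and sextic braid relations for the reflection functors between his
non-simply-laced quiver varieties. Quotients for another notion of stability are
constructed in \cite{HJV}. For the star-shaped quivers of \cite[Section~6]{Y},
with nonzero top coefficients on the legs, nonemptiness is a case of the
unramified additive Deligne--Simpson problem, solved in increasing generality in
\cite{Bo,HY,H1}. Theorem~\ref{thm:C} allows any graph, adjacent vertices of higher
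multiplicity, and vanishing top coefficients.

The proofs use two constructions. The first replaces $z^{d_i}$ by a polynomial
with simple roots and so deforms our spaces to ordinary quiver varieties. It is
the analogue of the unfolding of irregular singularities \cite{H2}, and a similar
deformation of algebras appears in \cite{GLS2}. It gives the Coxeter relations and
the necessity of \eqref{eq:ineq}. Since the deformation is not proper, it does
not produce stable points. For these we glue representations along an
Ext-quiver, a device familiar from \cite{CB2}, which here carries multiplicities
itself. This reduces existence to Crawley-Boevey's theorem and four explicit
families of representations.

\section{Preliminaries}\label{sec:pre}

\subsection{Representations}

Let $H$ be the set of arrows of the double of $\QQ$, with source and target maps
$\mathsf s,\mathsf t$ and reversal $h\mapsto\bar h$. Put $\epsilon(h)=1$ for the
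arrows of $\QQ$ and $\epsilon(h)=-1$ for the others.

We need to vary the rings at the vertices. Choose monic polynomials
$q=(q_i)$ with $\deg q_i=d_i$, and set $R_i=\C[z]/(q_i)$. As a vector space we
identify $R_i$ with the polynomials of degree $<d_i$, and we let
$\tau_i\colon R_i\to\C$ be the coefficient of $z^{d_i-1}$. Thus $\tau_i(g)$ is the
sum of the residues of $g/q_i$. The form $\tau_i(gg')$ is nondegenerate, so $R_i$
is self-injective. Dual bases $(u_k)$, $(u^k)$ for this form satisfy
$\sum u_ku^k=\dot q_i:=dq_i/dz$. The parameter is now $f=(f_i)\in\prod R_i$, and we
write $\zeta_i=\tau_i(f_i)$. The setting of the introduction is the
\emph{standard case}
\[
q_i=z^{d_i},\qquad f_i=z^{d_i}\lambda_i,\qquad\zeta=\res\lambda,
\]
in which we use $f$ and $\lambda$ interchangeably.

A \emph{representation} $M$ consists of finite-dimensional $R_i$-modules $M_i$ and
$\C$-linear maps $B_h\colon M_{\mathsf s(h)}\to M_{\mathsf t(h)}$, $h\in H$.
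Homomorphisms and subrepresentations are required to respect the $R_i$-module
structures. The \emph{rank} of $M$ is $\rk M=\sum(\dim M_i/d_i)\alpha_i$, and $M$
is \emph{locally free} if every $M_i$ is free. Put
$\widehat M_i=\bigoplus_{\mathsf t(h)=i}M_{\mathsf s(h)}$ and
\[
B_{i\la}=(\epsilon(h)B_h)\colon\widehat M_i\to M_i,\qquad
B_{\la i}=(B_{\bar h})\colon M_i\to\widehat M_i,\qquad P_i=B_{i\la}B_{\la i}.
\]
As in \cite{TY}, we encode the first two maps by $R_i$-linear maps
\[
M_i\xrightarrow{X_i}R_i\otimes\widehat M_i\xrightarrow{Y_i}M_i,\qquad
X_i(x)=\sum_ku_k\otimes B_{\la i}(u^kx),\quad Y_i(g\otimes w)=gB_{i\la}w .
\]
Every pair of $R_i$-linear maps arises uniquely in this way, and
$B_{\la i}=(\tau_i\otimes1)X_i$. We say that $M$ has \emph{level} $f$ if
\begin{equation}\label{eq:level}
Y_iX_i=\sum_ku_kP_iu^k=-f_i\qquad(i\in I).
\end{equation}
This condition passes to subrepresentations and quotients.

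\subsection{Quiver variety}

Fix free modules $M_i=R_i^{v_i}$. Let $\bM$ be the space of all $B=(B_h)$, let
$\g=\bigoplus\End_{R_i}(M_i)$, and let $G$ be the group of units of $\g$. The
symplectic form of $\bM$ and the moment map for $G$ are
\begin{equation}\label{eq:mu}
\omega(B,B')=\sum_{h\in H}\epsilon(h)\tr(B_hB'_{\bar h}),\qquad
\langle\mu(B),\xi\rangle=\tfrac12\omega([\xi,B],B)=\sum_i\tr(\xi_iP_i).
\end{equation}
View $f$ as the functional $\xi\mapsto\sum\tau_i(f_i\tr_{R_i}\xi_i)$. Since
$\tr(B_{\la i}\xi_iB_{i\la})=\tau_i\tr_{R_i}(X_i\xi_iY_i)$, condition
\eqref{eq:level} says $\mu(B)=-f$. The map $\mu$ takes values in the annihilator
$\g_0^*$ of $1\in\g$, so \eqref{eq:level} forces $\bv\cdot\zeta=0$. The image of
$d\mu_B$ is the annihilator of $\End(M)\subset\g$.

\begin{Definition}
A nonzero locally free representation $M$ is \emph{$\theta$-stable} if
$\theta\cdot\rk M=0$ and $\theta\cdot\rk U<0$ for every nonzero proper
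subrepresentation $U$, locally free or not. For $\theta=0$ this means that there
is no such $U$, and we say \emph{stable}. In the standard case,
$\Nset(\lambda,\bv)=\mu^{-1}(-\lambda)/G$, and $\N^\theta(\lambda,\bv)$ is its subset
of $\theta$-stable orbits. Both are empty if $\bv\notin\Z_{\ge0}^I$.
\end{Definition}

This is King's stability \cite{King}, with weights $\theta_i/d_i$, for the double
of $\QQ$ with a loop added at each vertex to record the action of $z$. (For fixed
$\bv$ one may replace $\theta$ by a rational parameter.) Hence it is an open
condition on $(q,B)$, and a nonzero homomorphism between $\theta$-stable
representations is an isomorphism. Moreover $G/\C^\times$, being a closed
subgroup of King's group, acts freely and properly on the $\theta$-stable
points. So $\N^\theta(\lambda,\bv)$ is a holomorphic symplectic manifold, of
dimension $2p(\bv)$ if nonempty.

These definitions also make sense if there are loops at vertices of multiplicity
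one, each loop counting twice in $a_{ii}$. Such loops occur only in the
Ext-quivers of Section~\ref{sec:exist}, and in the following result.

\begin{Theorem}[{Crawley-Boevey \cite[Theorem~1.2]{CB1}}]\label{thm:CB}
Consider a finite quiver, possibly with loops, with all multiplicities one. A
stable representation of rank $\bv$ and level $\zeta$ exists if and only if $\bv$
is a positive root, $\bv\cdot\zeta=0$, and \eqref{eq:ineq} holds for every
decomposition into $n\ge2$ positive roots with $\beta_k\cdot\zeta=0$.
\end{Theorem}

Here too, every element of the set $F$ is a positive root.

\subsection{Unfolding}\label{sec:unfold}

Let $\QQ^\sharp$ be the quiver with vertices $(i,a)$, $1\le a\le d_i$, all of
multiplicity one, and with an arrow $(i,a)\to(j,b)$ for each arrow $i\to j$ of
$\QQ$ and all $a,b$. Put $\beta^\sharp_{i,a}=\beta_i$ and
$s_i^\sharp=\prod_as_{i,a}$, a product of commuting reflections. Then
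\begin{equation}\label{eq:sharp}
(\beta^\sharp,\gamma^\sharp)=(\beta,\gamma),\qquad
(\beta^\sharp,\alpha_{i,a})=(\beta,\alpha_i)/d_i,\qquad
(s_i\beta)^\sharp=s_i^\sharp\beta^\sharp .
\end{equation}
The assignment $s_i\mapsto s_i^\sharp$ defines a homomorphism of Weyl groups.
Indeed, $s_i^\sharp$ and $s_j^\sharp$ commute if $a_{ij}=0$. In the other cases with
$m_{ij}<\infty$ we have $a_{ij}=1$ and $\{d_i,d_j\}=\{1,e\}$, where $e=1,2,3$ and
$m_{ij}=3,4,6$ respectively. Then $s_i^\sharp s_j^\sharp$ is a Coxeter element of
type $A_2$, $A_3$, $D_4$, and has order $3,4,6$.

Suppose that each $q_i$ has simple roots $t_{i,a}$. Decomposing $M_i$ into the
eigenspaces of $z$ identifies representations of rank $\bv$ and level $f$, when
locally free, with representations for $\QQ^\sharp$ of rank $\bv^\sharp$ and level
\[
\zeta^\sharp_{i,a}=f_i(t_{i,a})/\dot q_i(t_{i,a}).
\]
Subrepresentations correspond to each other, and $\sum_a\zeta^\sharp_{i,a}=\zeta_i$.

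\begin{Lemma}\label{lem:deform}
A $\theta$-stable representation of rank $\bv$ with data $(q^0,f^0)$ extends to a
holomorphic family of $\theta$-stable representations $M(q,f)$ of level $f$,
defined for all $(q,f)$ near $(q^0,f^0)$ with $\bv\cdot\zeta=0$.
\end{Lemma}

\begin{proof}
The vector spaces $\bM$ and $\g_0^*$ do not depend on $q$. The map
$(q,f,B)\mapsto\mu(B)+f\in\g_0^*$ is holomorphic, and its differential in $B$ is
surjective at the given point because $\End(M)=\C$. Apply the implicit function
theorem and the openness of stability.
\end{proof}

\section{Reflection functor}\label{sec:ref}

In this section and the next, $q$ is arbitrary unless stated otherwise. In the
definition of admissibility, the condition $\lambda_{i,d_i}\ne0$ is then read as
``$f_i$ is a unit of $R_i$''.

\subsection{Definition}

Fix $i$ and a representation $M$ of level $f$, and drop the index from $X_i$,
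$Y_i$. We keep the modules at the other vertices and the arrows not meeting $i$,
and replace $(M_i,X,Y)$ by a triple $(M_i',X',Y')$ with
\begin{equation}\label{eq:shift}
X'Y'=XY+f_i .
\end{equation}
Since $(XY+f_i)X=0$ and $Y(XY+f_i)=0$, there are two ways of doing so.
\begin{itemize}\itemsep=0pt
\item If $X$ is injective, let $Y'$ be the projection onto $M_i'=\Coker X$. Then
\eqref{eq:shift} determines $X'$. Call the result $\F_i^+M$.
\item If $Y$ is surjective, let $X'$ be the inclusion of $M_i'=\Ker Y$. Then
\eqref{eq:shift} determines $Y'$. Call the result $\F_i^-M$.
\end{itemize}
In both cases $\rk M'=s_i\rk M$ and $Y'X'=f_i$. If $M_i$ is free then so is $M_i'$,
because $R_i$ is Artinian and self-injective. Applying $\tau_i$ to \eqref{eq:shift}
gives $B'_{\la i}B'_{i\la}=B_{\la i}B_{i\la}+\zeta_i$, whose diagonal blocks give
$P_j'=P_j-a_{ij}\zeta_i$ for $j\ne i$. By \eqref{eq:level}, $M'$ has level $f'$, where
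\begin{equation}\label{eq:r}
f'_i=-f_i,\qquad f'_j=f_j+a_{ij}\zeta_i\dot q_j\quad(j\ne i).
\end{equation}
The map $f\mapsto f'$ is a linear involution, and
$s_i\beta\cdot\zeta'=\beta\cdot\zeta$ for all $\beta$. The constructions $\F_i^+$
and $\F_i^-$ are mutually inverse up to isomorphism.

If $f_i$ is a unit, then $R_i\otimes\widehat M_i=X(M_i)\oplus\Ker Y$. Both
constructions are then defined and they agree, and we write $\F_iM$. In the
standard case \eqref{eq:r} is $r_i$, and
$z^{-d_i}XY=B_{\la i}(z-N_i)^{-1}B_{i\la}$, where $N_i$ is the action of $z$ on
$M_i$. So \eqref{eq:shift} is the scalar shift by which $\F_i$ is defined in
\cite[Section~4.2]{Y}. If instead all $q_j$ have simple roots, then
\eqref{eq:shift} splits into the same equations at the vertices $(i,a)$,
multiplied by $\dot q_i(t_{i,a})$. Hence
\begin{equation}\label{eq:product}
\F_i=\prod_a\F_{i,a}.
\end{equation}

\subsection{Properties}

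Let $M$ be $\theta$-stable of rank $\bv$ and level $f$. If $M$ is supported at $i$
alone, then $\theta_i=0$, $d_i=1$, $\bv=\alpha_i$ and $f_i=0$, so $i$ is not
admissible. Otherwise $\Ker X$ is a proper subrepresentation and $\Coker Y$ is a
proper quotient, both supported at $i$. Therefore
\begin{equation}\label{eq:inj}
\theta_i\ge0\ \Rightarrow\ X\text{ is injective},\qquad
\theta_i\le0\ \Rightarrow\ Y\text{ is surjective}.
\end{equation}
For admissible $i$ we define $\F_iM=\F_i^+M$ if $\theta_i\ge0$, and
$\F_iM=\F_i^-M$ if $\theta_i<0$.

\begin{Lemma}\label{lem:stable}
If $i$ is admissible, then $M'=\F_iM$ is $s_i\theta$-stable and $\F_iM'\simeq M$.
\end{Lemma}

\begin{proof}
Suppose first that $\theta_i=0$. We claim that $X'$ is injective. It is enough to
check this modulo each maximal ideal of $R_i$. Where $f_i\ne0$, it follows from
$Y'X'=f_i$. Where $f_i=0$, admissibility gives $(\bv,\alpha_i)=0$, so $M_i'$ has
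rank $v_i$. By \eqref{eq:inj}, $X$ is split injective and $Y$ is surjective, so
the reduction of $X'Y'=XY+f_i$ has rank $v_i$ too. This proves the claim. Now
$YX'Y'=0$ gives $YX'=0$, and by dimensions $X'$ identifies $M_i'$ with $\Ker Y$.
Thus $\F_i^+M\simeq\F_i^-M$ when $\theta_i=0$.

Now let $\theta_i$ be arbitrary, let $U'$ be a nonzero proper subrepresentation
of $M'$, and put $T=R_i\otimes\widehat U'_i$. By \eqref{eq:shift},
$XY(T)\subset T$. So we get a subrepresentation $U\subset M$ by setting
$U_j=U_j'$ for $j\ne i$ and
\[
U_i=X^{-1}(T)\quad\text{if }\theta_i\ge0,\qquad U_i=Y(T)\quad\text{if }\theta_i<0 .
\]
We have
\[
s_i\theta\cdot\rk U'=\theta\cdot\rk U+c\,\theta_i/d_i,\qquad
c=\dim T-\dim U_i-\dim U_i'.
\]
If $\theta_i\ge0$, then $Y'(T)\subset U_i'$ gives $c\le0$. If $\theta_i<0$, then
$X'(U_i')\subset T\cap\Ker Y$ gives $c\ge0$. Hence $s_i\theta\cdot\rk U'<0$ whenever
$U\ne0,M$.

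If $U=0$, then $U'$ is supported at $i$ and lies in $\Ker X'$. This forces
$\theta_i>0$, so $s_i\theta\cdot\rk U'<0$. If $U=M$, then $M'/U'$ is supported at $i$
and is a quotient of $\Coker Y'$. This forces $\theta_i<0$, so
$s_i\theta\cdot\rk U'=-s_i\theta\cdot\rk(M'/U')<0$. Thus $M'$ is $s_i\theta$-stable.
The vertex $i$ is admissible for the new parameters, and the last assertion holds
because $\F_i^\pm$ are mutually inverse and agree when $\theta_i=0$.
\end{proof}

The next observation is \cite[Lemma~4.7]{Y} when $\theta=0$.

\begin{Lemma}\label{lem:wall}
In the standard case, suppose $\theta_i=\lambda_{i,d_i}=0$ and
$\N^\theta(\lambda,\bv)\ne\varnothing$. Then $\bv=\alpha_i$ or $(\bv,\alpha_i)\le0$.
\end{Lemma}

\begin{proof}
If $\bv\ne\alpha_i$, then modulo $z$ the map $X$ is injective, $Y$ is surjective and
$YX=0$. Hence $2v_i\le\dim\widehat M_i=\sum_ja_{ij}d_jv_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}, {\rm(i)} and {\rm(ii)}]
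Lemma~\ref{lem:stable} gives the bijection in (i). Passing to the inverse if
necessary, we may assume that it is $\F_i^+$. Locally on the level set, complete
the columns of $X$ holomorphically to a basis $g$ of $R_i\otimes\widehat M_i$. Then
for a holomorphic matrix $b$ we have
\[
X=g\begin{pmatrix}1\\0\end{pmatrix},\quad
Y=\begin{pmatrix}-f_i&b\end{pmatrix}g^{-1},\quad
X'=g\begin{pmatrix}b\\f_i\end{pmatrix},\quad
Y'=\begin{pmatrix}0&1\end{pmatrix}g^{-1}.
\]
So $\F_i$ is holomorphic, and
\[
\tr_{R_i}(Y'dX')-\tr_{R_i}(Y\,dX)=f_i\tr_{R_i}(g^{-1}dg)
\]
is a closed form. The arrows meeting $i$ contribute $d\,\tau_i\tr_{R_i}(Y\,dX)$ to
$\omega$, and the other arrows are unchanged. This proves (i).

In (ii), since $(s_i\bv,\alpha_i)=-(\bv,\alpha_i)\ne0$, we may assume
$(\bv,\alpha_i)>0$. By Lemma~\ref{lem:wall}, either the first manifold is empty, or
$s_i\bv=-\alpha_i$ and the second one is.
\end{proof}

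\section{Coxeter relations}\label{sec:cox}

Given $f$ and a word $i_1,\dots,i_l$, apply \eqref{eq:r} successively. The
\emph{parameter met} at the $k$-th step is the $i_k$-th component of the level
just before that step.

\subsection{Multiplicity-free case}

The first lemma holds for any multiplicities.

\begin{Lemma}\label{lem:two}
Suppose that the parameters met along an alternating word in $i,j$ of length
$m_{ij}<\infty$ are units. Then no nonzero representation of level $f$ is
supported on $\{i,j\}$.
\end{Lemma}

\begin{proof}
Reflecting such a representation $L$ along the word would give one of rank
$w_0\rk L$, where $w_0$ is the longest element of $\langle s_i,s_j\rangle$. But this
vector has a negative entry.
\end{proof}

The next result is known \cite{Lu,Ma,Na}. Since sign conventions matter here, we
include a proof, following Lusztig's idea of tracking invariants.

\begin{Lemma}\label{lem:classical}
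Suppose that all $d_i=1$, that $s_{i_l}\cdots s_{i_1}=1$, and that all parameters
met are nonzero. Then $\F_{i_l}\cdots\F_{i_1}M\simeq M$ for every $M$ of level $\zeta$.
\end{Lemma}

\begin{proof}
By Tits' theorem \cite[Theorem~3.3.1]{BB}, the word can be made empty by braid
moves and deletions of pairs $i,i$. Deletions, and exchanges of nonadjacent
vertices, clearly preserve both the hypothesis and the resulting representation.
It remains to compare $i,j,i$ with $j,i,j$ when $a_{ij}=1$. Both words meet the
parameters $\zeta_i$, $\zeta_i+\zeta_j$, $\zeta_j$, in opposite orders, and both
replace $(\zeta_i,\zeta_j)$ by $(-\zeta_j,-\zeta_i)$.

Write $\widehat M_i=M_j\oplus D_i$ and $\widehat M_j=M_i\oplus D_j$. The arrows
meeting $i$ or $j$ give maps $x\colon M_i\to M_j$, $y\colon M_j\to M_i$,
$a_k\colon D_k\to M_k$ and $b_k\colon M_k\to D_k$ for $k=i,j$, where $a_k$ and $b_k$
are the components of $B_{k\la}$ and $B_{\la k}$. Consider
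\[
b_ia_i,\qquad b_ja_j,\qquad b_jxa_i,\qquad b_iya_j .
\]
By \eqref{eq:shift}, a reflection at $k$ adds the parameter met to $b_ka_k$ and fixes
the other three maps. So both words add $\zeta_i+\zeta_j$ to the first two maps and
fix the last two.

The level equations express $yx$ through $a_ib_i$, and $xy$ through $a_jb_j$. Hence
each path from $D=D_i\oplus D_j$ to $D$ through $\{i,j\}$ acts in the same way in
the two results. By Lemma~\ref{lem:two}, neither result has a nonzero quotient or
subrepresentation supported on $\{i,j\}$. So in each of them the spaces at $i,j$
are spanned by the images of $D$ under paths, and a vector in these spaces is zero
if all paths to $D$ kill it. Matching the images of $D$ under equal paths
therefore defines an isomorphism, equal to the identity at the other vertices.
\end{proof}

\subsection{Stable points}

\begin{Proposition}\label{prop:cox}
Let $M$ be $\theta$-stable of level $f^0$, for arbitrary $q^0$. If $i_1,\dots,i_l$
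is a sequence of admissible steps with $s_{i_l}\cdots s_{i_1}=1$, then
$M'=\F_{i_l}\cdots\F_{i_1}M$ is isomorphic to $M$.
\end{Proposition}

\begin{proof}
Take the family $M(q,f)$ of Lemma~\ref{lem:deform}. Each step applied to $M$ is
one of the constructions $\F^\pm$. Injectivity and surjectivity are open
conditions, and bases of the cokernels and kernels can be chosen holomorphically.
So the same constructions give a holomorphic family $M'(q,f)$ through $M'$.

Fix $q$ with simple roots, and consider a step at a vertex $i$, with current rank
$\bv'$. As $f$ runs over the hyperplane $\bv\cdot\zeta=0$, the current level runs
over the hyperplane $\bv'\cdot\zeta'=0$. The step is admissible, so $v'_j\ne0$ for
some $j\ne i$. Hence the parameter met is a surjective linear function of $f$
with values in $R_i$. It is thus a unit outside finitely many proper subspaces.

Consequently, for a dense set of $(q,f)$, the $q_i$ have simple roots and all
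parameters met are units. Since $s^\sharp_{i_l}\cdots s^\sharp_{i_1}=1$, formula
\eqref{eq:product} and Lemma~\ref{lem:classical} for $\QQ^\sharp$ give
$M'(q,f)\simeq M(q,f)$ on this set. By upper semicontinuity, $\Hom(M,M')\ne0$. Both
representations are $\theta$-stable, so they are isomorphic.
\end{proof}

Theorem~\ref{thm:A}(iii) follows by applying this to one word followed by the
reverse of the other.

\subsection{Unstable points and quiver schemes}\label{sec:schemes}

Consider a quiver with three vertices $i,j,\infty$ of multiplicities $e,1,1$, where
$e\le3$ and $a_{ij}=1$. Let $K$ be a commutative $\C$-algebra. A \emph{framed
representation over $K$} consists of a monic $q_i\in K[z]$ of degree $e$, free
modules $M_i$ over $R_i=K[z]/(q_i)$ and $M_j$ over $R_j=K$ of finite rank, the
module $M_\infty=K$, elements $f_i\in R_i$ and $f_j\in R_j$, and $K$-linear maps $B_h$
satisfying \eqref{eq:level} at $i$ and $j$. Reflection with a unit parameter only
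involves splitting an idempotent. It is therefore defined over $K$ and commutes
with base change, and the new module is free locally on $\Spec K$.

\begin{Lemma}\label{lem:framed}
Let $M'$ be obtained from a framed representation $M$ over $K$ by reflecting along
an alternating word in $i,j$ of length $2m_{ij}$, all parameters met being units.
Then, Zariski locally on $\Spec K$, there is an isomorphism $M\to M'$ which is the
identity at $\infty$.
\end{Lemma}

\begin{proof}
First let $K=\C$. Since $\mu$ takes values in $\g_0^*$, equation \eqref{eq:level}
holds at $\infty$ with $f_\infty=-v_i\zeta_i-v_j\zeta_j$. For any subrepresentation
$U$, either $U$ or $M/U$ is supported on $\{i,j\}$. So $M$ is stable by
Lemma~\ref{lem:two}. By Proposition~\ref{prop:cox} there is exactly one
homomorphism $g\colon M\to M'$ with $g_\infty=1$, and it is invertible.

Let $\mathcal X$ be the scheme of all $(q_i,f_i,f_j,B)$ of the given ranks which
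satisfy \eqref{eq:level} at $i,j$ and for which the parameters met are units. Its
closed points are stable, so the defining equations are submersive and
$\mathcal X$ is smooth. On an open subset where the successive modules are free,
the conditions on $g$ form an inhomogeneous linear system with regular
coefficients. It has a unique solution at every closed point. By Cramer's rule
the solution is a regular function. As $\mathcal X$ is reduced, this function
satisfies the system identically, and it is invertible. The general case follows
by pulling back along $\Spec K\to\mathcal X$.
\end{proof}

We recall quiver schemes from \cite{HWW,TY}. Again $M_i$ is free over
$R_i=\C[z_i]/(z_i^{d_i})$. But now $B_h$ must be linear over $R_h=\C[z]/(z^c)$, where
$c=\gcd(d_{\mathsf s(h)},d_{\mathsf t(h)})$ and $z$ acts at either end $k$ of $h$ as
$z_k^{d_k/c}$. The Cartan matrix has
$c_{ij}=-a_{ij}d_j/\gcd(d_i,d_j)$ for $i\ne j$. The module
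$R_i\otimes\widehat M_i$ is replaced by
$\bigoplus_{\mathsf t(h)=i}R_i\otimes_{R_h}M_{\mathsf s(h)}$. The maps $X_i,Y_i$ are
defined as before, with $\tau_i$ replaced on each summand by the coefficient of
$z_i^{d_i/c-1}$ over $R_h$. The quiver scheme is $\Spec A^G$, where $A$ is the
coordinate ring of the scheme given by the equations $Y_iX_i=-f_i$. For a unit
$f_i$, the reflection functor is induced by the scalar shift \eqref{eq:shift}: it
pulls back an invariant function $\phi$ to $B\mapsto\phi(B')$, where $B'$ is
computed locally on $\Spec A$ in any basis of $M_i'$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $a_{ij}=0$, then in both settings $\F_i$ and $\F_j$ are involutions which use and
change disjoint sets of arrows, so they commute. Let $a_{ij}\ne0$.

For $\Nset$ we may assume $a_{ij}=1$, $d_j=1$ and $d_i=e\le3$. We use the framing
trick of \cite{CB1}. Choose a $\C$-basis of each $M_k$ with $k\ne i,j$, and regard
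an edge between $k$ and $i$ (or $j$) as $\dim M_k$ edges between $\infty$ and $i$
(or $j$). The arrows meeting $i$ or $j$ then form a framed representation over $\C$,
compatibly with the two reflections. The isomorphism of Lemma~\ref{lem:framed},
extended by the identity at all $k\ne i,j$, proves the relation.

For quiver schemes, $c_{ij}c_{ji}\le3$ allows us to assume $a_{ij}=1$ and
$d_i=ed_j$ with $e\le3$. Then $R_i=R_j[z]/(z^e-z_j)$, and the two arrows between $i$
and $j$ are $R_j$-linear. For $k=i,j$, the other components of $X_k$ and $Y_k$ are
$R_k$-linear maps to and from a fixed free $R_k$-module. After a choice of bases,
the universal point over $A$ is therefore a framed representation over
$K=A\otimes R_j$ with $q_i=z^e-z_j$, again compatibly with the two reflections. By
Lemma~\ref{lem:framed}, locally on $\Spec A$ the $2m_{ij}$ reflections carry it to its
translate by a point of $G$. Hence they fix every element of $A^G$.
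\end{proof}

\section{Existence of stable points}\label{sec:exist}

From now on $\theta=0$, and we are in the standard case.

\subsection{Gluing}

For $d_i>1$ let $E_i$ be the representation with $R_i$ at $i$ and zero elsewhere. A
\emph{block} is one of these $E_i$, or a stable representation of level $0$. The
composition factors of $E_i$ are not locally free. So nonisomorphic blocks have no
common composition factor.

Let $L_1,\dots,L_n$ be pairwise nonisomorphic blocks, of ranks $\beta_k$. Then
$S_k=\End(L_k)$ is $\C[z]/(z^{e_k})$, where $e_k=1$ if $L_k$ is stable and $e_k=d_i$
if $L_k=E_i$. At the point $B\in\mu^{-1}(0)$ given by $\bigoplus L_k$ we have the
complex
\begin{equation}\label{eq:complex}
\g\xrightarrow{\ [\,\cdot\,,B]\ }\bM\xrightarrow{\ d\mu_B\ }\g^* .
\end{equation}
It is the direct sum of the complexes of $S_l\otimes S_k$-modules
\[
\bigoplus_i\Hom_{R_i}(L_{k,i},L_{l,i})\to
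\bigoplus_h\Hom_\C(L_{k,\mathsf s(h)},L_{l,\mathsf t(h)})\to
\bigoplus_i\Hom_{R_i}(L_{l,i},L_{k,i})^* .
\]
Such a complex has Euler characteristic $(\beta_k,\beta_l)$, and its outer
cohomology groups are $\Hom(L_k,L_l)$ and $\Hom(L_l,L_k)^*$. Let $\mathcal H_{kl}$ be
the middle one. The form $\omega$ pairs $\mathcal H_{kl}$ perfectly with
$\mathcal H_{lk}$.

The module $\mathcal H_{kl}$ is free over $S_l\otimes S_k$. This is trivial for two
stable blocks. For $E_i$ and $E_j$ it equals $\Hom_\C(R_i,R_j)^{a_{ij}}$. For $E_i$
and a stable block, the three terms are free over $R_i$, the first map is
injective and the second is surjective; both maps split as $R_i$ is
self-injective.

Define the \emph{Ext-quiver} $\Gamma$ on the vertices $1,\dots,n$, with multiplicities
$e_k$. For $k<l$ the number of arrows $k\to l$ is the rank of $\mathcal H_{kl}$. If
$L_k$ is stable there are $p(\beta_k)=\frac12\dim\mathcal H_{kk}$ loops at $k$. The
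Euler characteristics give
\begin{equation}\label{eq:isometry}
(\alpha_k,\alpha_l)_\Gamma=(\beta_k,\beta_l).
\end{equation}
Given $\lambda$, put $\lambda^\Gamma_k=(\beta_k\cdot\res\lambda)z^{-1}$ if $L_k$ is
stable, and $\lambda^\Gamma_k=\lambda_i$ if $L_k=E_i$.

\begin{Proposition}\label{prop:glue}
If $\Gamma$ has a stable representation of rank $\bm=(m_k)$ and level
$\lambda^\Gamma$, then $\Ns(\lambda,\sum m_k\beta_k)\ne\varnothing$.
\end{Proposition}

\begin{proof}
We may assume that all $m_k>0$. Let $M=\bigoplus L_k^{m_k}$, with maps $B$, and let
$\mathcal E=\End(M)=\prod\End_{S_k}(S_k^{m_k})$. The middle cohomology of
\eqref{eq:complex} for $M$ is the $\mathcal E$-bimodule
\[
\mathcal H=\bigoplus_{k,l}\mathcal H_{kl}\otimes\Hom(\C^{m_k},\C^{m_l}).
\]
For $k<l$ identify $\mathcal H_{kl}$ with a sum of copies of $\Hom_\C(S_k,S_l)$, which
is free of rank one, and use the dual identification for $\mathcal H_{lk}$. Choose
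a symplectic basis of each $\mathcal H_{kk}$. This identifies $\mathcal H$, with its
symplectic form and its bimodule structure, with the space $\bM$ for
$(\Gamma,\bm)$. By \eqref{eq:mu}, the moment map for $\Gamma$ sends the class
$\bar\eta$ of $\eta\in\Ker d\mu_B$ to $\mu(\eta)|_{\mathcal E}$. Also
$\lambda|_{\mathcal E}=\lambda^\Gamma$. Choose $\eta_0\in\Ker d\mu_B$ such that
$\bar\eta_0$ is stable of level $\lambda^\Gamma$.

\emph{Step 1: solving the moment map equation.} For $\eta\in\Ker d\mu_B$ and
$\eta'\in\bM$ we have
\[
\mu(B+t\eta+t^2\eta')=t^2\Psi(t,\eta,\eta'),\qquad
\Psi=d\mu_B(\eta')+\mu(\eta+t\eta')\in\g_0^* .
\]
The functional $\mu(\eta_0)+\lambda$ vanishes on $\mathcal E$, so it lies in the image
of $d\mu_B$. Hence $\Psi(0,\eta_0,\eta_0')=-\lambda$ for some $\eta'_0$. At this point
the derivatives of $\Psi$ in $\eta'$ span the annihilator of $\mathcal E$. The
derivatives in $\eta$, restricted to $\mathcal E$, span $(\mathcal E/\C)^*$, because
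$\bar\eta_0$ is stable. Together they span $\g_0^*$. The implicit function theorem
gives a holomorphic curve
\[
B(t)=B+t\eta_0+O(t^2),\qquad\mu(B(t))=-t^2\lambda .
\]
As $t^{-1}B(t)$ has level $\lambda$, it remains to show that $B(t)$ is stable for
some $t\ne0$.

\emph{Step 2: limits of subrepresentations.} Suppose not. Choose nonzero
$t_\nu\to0$ and nonzero proper subrepresentations $U_\nu$ for $B(t_\nu)$ which converge
in a Grassmannian. Their limit $U$ is a nonzero proper subrepresentation of $M$.
Let $\pi\colon M\to M/U$ be the projection. Give the direct sum of $R_i$-modules
$\widetilde M=U\oplus M/U$ the arrows $(u,w)\mapsto(Bu,\pi\eta_0u+Bw)$. We obtain an
exact sequence of representations
\begin{equation}\label{eq:ext}
0\to M/U\to\widetilde M\to U\to0,
\end{equation}
and we claim that it splits.

Let $\mathcal A$ be the path algebra generated by $H$ and by loops $z$ at the
vertices. Suppose that $\phi\in\mathcal A$ annihilates $M$, and put
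$\phi_1=\lim_{t\to0}t^{-1}\phi(B(t))$. By the Leibniz rule, $\phi$ acts on
$\widetilde M$ as $(u,w)\mapsto(0,\pi\phi_1u)$. Since $t_\nu^{-1}\phi(B(t_\nu))$
preserves $U_\nu$, the map $\phi_1$ preserves $U$. So $\phi$ annihilates
$\widetilde M$. Thus \eqref{eq:ext} is a sequence of modules over
\[
\mathcal A/\operatorname{Ann}M=\prod_{L_k\text{ stable}}\End_\C(L_k)\times
\prod_{L_k=E_i}R_i ;
\]
here we use Burnside's theorem and the fact that the $L_k$ have no common
composition factors. The sequence decomposes according to the factors of this
algebra. It splits over the matrix factors by semisimplicity. It splits over the
factors $R_i$ because it was split over each $R_i$ by construction. This proves the
claim. Hence there is a map $\gamma\colon U\to M/U$, graded and linear over the
$R_i$, with $\pi\eta_0|_U=\gamma B-B\gamma$.

\emph{Step 3: the contradiction.} The description of
$\mathcal A/\operatorname{Ann}M$ also shows that $U=\bigoplus L_k\otimes_{S_k}V_k$ for
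submodules $V_k\subset S_k^{m_k}$. By the Smith normal form, each $V_k$ is both the
image and the kernel of suitable endomorphisms of $S_k^{m_k}$. So there are
$a,b\in\mathcal E$ with $\operatorname{Im}a_k=V_k=\Ker b_k$ for all $k$, and then
$\operatorname{Im}a=U=\Ker b$ on $M$. The composite $b\gamma a$ is a well-defined
element of $\g$, and $b\eta_0a=[b\gamma a,B]$. Therefore $b\bar\eta_0a=0$ in
$\mathcal H$. This says that $(V_k)$ is a subrepresentation of $\bar\eta_0$. It is
nonzero and proper, contrary to stability.
\end{proof}

\subsection{Decomposition at level zero}

\begin{Lemma}\label{lem:small}
Let $\QQ$ have no loops, and suppose $J=\{i\mid d_i>1\}$ is nonempty. Let
$\bv\in\Z_{>0}^I$ satisfy
\begin{equation}\label{eq:convex}
2v_i\le\sum_ja_{ij}d_jv_j\qquad\text{whenever }d_iv_i\ge2 .
\end{equation}
Then there is a stable representation of level $0$, supported on at least two
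vertices, whose rank is at most $\bv$ in each component.
\end{Lemma}

\begin{proof}
We construct stable representations on four kinds of subgraphs, with zero on all
other vertices and edges. A vertex $i\in J$ of the subgraph carries $R_i$. To
\emph{put $(x,y)$ on an edge from $k$ to $l$} means to use $x\colon M_k\to M_l$ and
$\pm y\colon M_l\to M_k$, with the sign chosen so that the edge contributes $xy$ to
$P_l$ and $-yx$ to $P_k$. Level $0$ means that $P_k=0$ for $k\notin J$, and that
$\tr(z^cP_k)=0$ for $k\in J$ and all $c\ge0$. To check stability, recall that a
nonzero submodule of $R_i$ contains $z^{d_i-1}$. Let $u,u'$ be a basis of $\C^2$.
Maps defined on monomials vanish on those not listed.

(a) \emph{An edge from $i\in J$ to $j\in J$.} Put $x(g)=\tau_i(g)\cdot1$ and
$y(g)=\tau_j(g)\cdot1$. Then $xy=0$ and $yx=0$. Each socle is sent to a generator of
the other module, so the representation is stable.

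(b) \emph{Two edges from $i\in J$ to vertices outside $J$, possibly equal.} Place
$\C$ at those vertices. Put $x=\tau_i$ on both edges, with $y(1)=1$ on one and
$y(1)=-1$ on the other. Then $xy=0$ on each edge, and the two contributions to
$P_i$ cancel. Stability follows as in (a).

(c) \emph{An edge from $i$ to $j\notin J$, where either $d_i\ge4$, or $d_i=3$ and
there is also an edge from some $k\notin J$ to $j$.} Write $d=d_i$, place $\C^2$ at
$j$, and put
\[
x(z^{d-1})=u,\quad x(z^{d-2})=u',\qquad y(u)=z,\quad y(u')=-1 .
\]
The map $z^cyx$ has nonzero diagonal entries only for $c=d-2$, and then they are $1$
and $-1$. If $d\ge4$, then $xy=0$. If $d=3$, then $xy$ sends $u\mapsto u'\mapsto0$. In
that case place $\C$ at $k$ and put $x'(1)=u'$, $y'(u)=-1$, $y'(u')=0$ on the second
edge, so that $x'y'=-xy$ and $y'x'=0$. Since $x'$ and $y$ are injective, a nonzero
subrepresentation is nonzero at $i$. It then contains in turn
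$z^{d-1},u,z,z^{d-2},u',1$, and hence everything.

(d) \emph{A path $i,j_1,\dots,j_r$ with $r\ge1$, $i\in J$ and $j_s\notin J$, together
with either an edge to $j_r$ from a further vertex $k\in J$, or two edges to $j_r$
from further vertices $k,k'\notin J$, possibly equal.} Place $\C^2$ at each $j_s$, and
let $\sigma u=u$, $\sigma u'=-u'$. On the first edge put
\[
x(z^{d_i-1})=u,\quad x(1)=u',\qquad y(u)=z^{d_i-1},\quad y(u')=-1 .
\]
Then $yx$ is diagonal and traceless, and $xy=\sigma$. Put $(1,\sigma)$ on each edge
from $j_s$ to $j_{s+1}$. If $k\in J$, use on the last edge the formulas of the first,
with $d_k$ for $d_i$ and with $u,u'$ exchanged. Otherwise place $\C$ at $k,k'$ and put
\[
x_\pm(1)=u\pm u',\qquad y_\pm(u)=-\tfrac12,\quad y_\pm(u')=\pm\tfrac12
\]
on the two edges, so that $y_\pm x_\pm=0$. In both cases the contribution to
$P_{j_r}$ is $-\sigma$, so the level is $0$. A subrepresentation has the same
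subspace $V\subset\C^2$ at all $j_s$. It is zero if $V=0$, and it is everything if
$V=\C^2$. If $V$ contains a vector outside $\C u$, then $y(V)$ contains a unit, and
so $V=\C^2$. Finally $V=\C u$ is impossible: by the same argument at the other end
if $k\in J$, and because $x_+y_+u\notin\C u$ otherwise.

It remains to find one of these subgraphs with $v_j\ge2$ wherever $\C^2$ is placed.
Suppose that (a) and (b) do not occur, and take $i\in J$. By \eqref{eq:convex}, $i$
meets exactly one edge, and its other end $j_1\notin J$ has $v_{j_1}\ge2v_i$. If
$d_i\ge4$ we have (c). If $d_i=3$, then $2v_{j_1}>3v_i$, so \eqref{eq:convex} at $j_1$
gives another edge there. We have (c), or (d) with $r=1$.

Let $d_i=2$, and put $j_0=i$ and $n_k=d_kv_k$. Take a longest path $j_0,j_1,\dots,j_r$
such that $j_1,\dots,j_r\notin J$, such that $n_{j_0}\le\dots\le n_{j_r}$, and such that
$j_0,\dots,j_{r-1}$ meet no edges outside the path. Then $r\ge1$ and all
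$n_{j_s}\ge2$. By \eqref{eq:convex}, the sum of $n_k$ over the far ends $k$ of the
other edges at $j_r$ is at least $2n_{j_r}-n_{j_{r-1}}\ge n_{j_r}$. These ends do not
lie on the path. If there were just one such edge and it ended outside $J$, the
path could be extended. So we have (d).
\end{proof}

\begin{Proposition}\label{prop:decomp}
Every $\bv\in F$ is a sum of ranks of stable representations of level $0$.
\end{Proposition}

\begin{proof}
Each $\alpha_i$ is the rank of a block. So we can write $\bv$ as a sum of ranks of
blocks, and we do so with as few summands as possible. If a summand $\beta$ has
$p(\beta)>0$, then $\Ns(0,\beta)$ has positive dimension. We may therefore choose
pairwise nonisomorphic blocks for all such summands. Collecting isomorphic blocks,
we get $\bv=\sum m_k\beta_k$ with all $m_k>0$, and with $e_k=m_k=1$ at every vertex of
the Ext-quiver $\Gamma$ that has a loop.

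By \eqref{eq:isometry}, $(\bm,\alpha_k)_\Gamma=(\bv,\beta_k)\le0$. Hence $\bm$ satisfies
\eqref{eq:convex} for $\Gamma$ with its loops removed. Suppose that some $E_i$ is among
the blocks. Then Lemma~\ref{lem:small} gives a stable representation for $\Gamma$ of
level $0$, zero on the loops, with rank $\bm'\le\bm$ and $\sum m'_k\ge2$. By
Proposition~\ref{prop:glue}, $\sum m_k'\beta_k$ is the rank of a single block. This
contradicts minimality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

Note that $W_{r_i\lambda}=W_\lambda$, since $r_i$ changes $\lambda_{j,d_j}$ at most by a
sign when $d_j>1$.

\emph{Necessity.} Suppose $\Ns(\lambda,\bv)\ne\varnothing$. Then $\bv\cdot\zeta=0$ and
$\bv$ has connected support. We show $\bv\in\Delta_\lambda$ by induction on $\sum v_i$,
as in \cite[Proposition~4.8]{Y}. If $\bv=\alpha_j$, stability forces $d_j=1$. If
$\bv\in F$ there is nothing to prove. Otherwise $(\bv,\alpha_i)>0$ for some $i$, and
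$\lambda_{i,d_i}\ne0$ by Lemma~\ref{lem:wall}. Then $s_i\in W_\lambda$, and we conclude
by Theorem~\ref{thm:A}(i) and induction.

Next apply Lemma~\ref{lem:deform}, keeping $f$ fixed and moving $q$ to polynomials
with simple roots. We get a stable representation for $\QQ^\sharp$ of rank
$\bv^\sharp$, at a level $\zeta^\sharp$ with
$\beta^\sharp\cdot\zeta^\sharp=\beta\cdot\zeta$ for all $\beta$. If $\beta\in F$, then its
support is connected and has at least two vertices, so the support of
$\beta^\sharp$ is connected. By \eqref{eq:sharp}, $\beta^\sharp$ lies in the set $F$ of
$\QQ^\sharp$. If $d_j=1$, then $\alpha_j^\sharp$ is a simple root. Using
\eqref{eq:sharp} again, we see that $\beta\mapsto\beta^\sharp$ maps $\Delta_\lambda$ to
positive roots orthogonal to $\zeta^\sharp$, and preserves $p$. So \eqref{eq:ineq}
follows from Theorem~\ref{thm:CB}.

\emph{Sufficiency for $\bv\in F$.} Suppose that $\bv\in F$ satisfies the condition of
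the theorem. By Proposition~\ref{prop:decomp}, $\bv=\sum m_k\beta_k$, where $m_k>0$ and
the $\beta_k$ are the ranks of pairwise nonisomorphic stable blocks. Their
Ext-quiver $\Gamma$ has all multiplicities one.

We claim that $\Gamma$ is connected. If not, $\bv=\gamma+\gamma'$ with nonzero
$\gamma,\gamma'\in\Z_{\ge0}^I$ and $(\gamma,\gamma')=0$. Put $x_i=\gamma_i/v_i$ on the
support of $\bv$. Expanding both sides verifies the identity, which goes back to Kac,
\[
(\gamma,\gamma')=\sum_ix_i(1-x_i)v_i(\bv,\alpha_i)
+\frac12\sum_{i\ne j}(\alpha_i,\alpha_j)v_iv_j(x_i-x_j)^2 .
\]
No term is positive, so all terms vanish. As the support is connected, $x_i$ is
constant. Thus $\gamma,\gamma'$ are proportional to $\bv$, they lie in
$F\cap\Delta_\lambda$, and $p(\bv)=p(\gamma)=p(\gamma')=1$. This contradicts
\eqref{eq:ineq}.

Since also $(\bm,\alpha_k)_\Gamma=(\bv,\beta_k)\le0$, the vector $\bm$ is a positive root
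of $\Gamma$. It is orthogonal to $\res\lambda^\Gamma$. Suppose that it is not the rank of
a stable representation of level $\lambda^\Gamma$. Applying Theorem~\ref{thm:CB}
repeatedly, we get $\bm=\bm^1+\dots+\bm^r$ with $r\ge2$ and
$p(\bm)\le\sum p(\bm^s)$, where each $\bm^s$ is such a rank. By
Proposition~\ref{prop:glue} and the necessity proved above,
$\bv^s=\sum_km^s_k\beta_k$ lies in $\Delta_\lambda$. By \eqref{eq:isometry}, the
decomposition $\bv=\sum\bv^s$ violates \eqref{eq:ineq}. Hence $\bm$ is the rank of a
stable representation of level $\lambda^\Gamma$, and Proposition~\ref{prop:glue} gives
$\Ns(\lambda,\bv)\ne\varnothing$.

\emph{Sufficiency in general.} We use induction on $\sum v_i$. If
$\bv=\alpha_j\in\Delta_\lambda$, then $d_j=1$ and $\lambda_j=0$, and the variety is a
point. So assume that $\bv$ is neither a simple root nor in $F$. As $\bv$ is a root,
its support is connected, and so $(\bv,\alpha_i)>0$ for some $i$. We claim that
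$\lambda_{i,d_i}\ne0$.

Suppose $\lambda_{i,d_i}=0$ and $d_i=1$. Then $\alpha_i$ and $s_i\bv$ lie in
$\Delta_\lambda$, and $\bv=s_i\bv+(\bv,\alpha_i)\alpha_i$ violates \eqref{eq:ineq}.
Suppose $\lambda_{i,d_i}=0$ and $d_i>1$. Then $W_\lambda$ does not change $i$-th
coordinates. Write $\bv=w\beta$ with $w\in W_\lambda$, and with $\beta\in F$ or
$\beta=\alpha_j$, $d_j=1$. In the first case $w^{-1}\alpha_i$ is a positive root, so
$(\bv,\alpha_i)=(\beta,w^{-1}\alpha_i)\le0$. In the second case $v_i=0$, so again
$(\bv,\alpha_i)\le0$. These contradictions prove the claim.

It follows that $s_i\in W_\lambda$, and that $\alpha_i$ lies in neither $\Delta_\lambda$
nor $\Delta_{r_i\lambda}$. Hence $s_i$ is a bijection
$\Delta_\lambda\to\Delta_{r_i\lambda}$ preserving $p$, and $(r_i\lambda,s_i\bv)$ satisfies
the condition of the theorem. Induction and Theorem~\ref{thm:A}(i) finish the
proof.\qed

\subsection{Application}

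We can now say exactly which of the roots allowed by \cite[Proposition~4.8]{Y} occur.

\begin{Corollary}
There is a $\lambda$ with $\Ns(\lambda,\bv)\ne\varnothing$ if and only if $\bv$ is a
positive root, $(\bv,\bv)\le2$, and $\bv$ is indivisible in case $(\bv,\bv)=0$.
\end{Corollary}

\begin{proof}
If $\bv=k\beta\in\Delta_\lambda$ with $(\bv,\bv)=0$, $\beta\in\Z^I$ and $k\ge2$, then
$\beta\in\Delta_\lambda$ and \eqref{eq:ineq} fails. This gives necessity. Conversely,
choose $\lambda$ with $W_\lambda=W$ such that the integer vectors orthogonal to
$\res\lambda$ are exactly those proportional to $\bv$. Then $\bv\in\Delta_\lambda$ by
\cite[Theorem~5.4]{Kac}, because a real root with $(\bv,\bv)=2$ is conjugate to some
$\alpha_j$ with $d_j=1$. If $\bv$ is indivisible, there is no decomposition to
consider. Otherwise $(\bv,\bv)<0$. For the indivisible vector $\beta$ on its ray we
then have $p(k\beta)=1+ck^2$ with $c\ge1$, which is strictly superadditive in $k\ge1$.
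\end{proof}

\begin{Example}
Take a single edge, $\bd=(d,1)$ and $\bv=\alpha_1+2\alpha_2$, and assume
$\bv\cdot\res\lambda=0$. For $d=3$, of type $G_2$, the positive roots with $p\ge0$ are
$\alpha_2$, $\alpha_1+\alpha_2$ and $\bv$. The variety is nonempty exactly when
$\lambda_{1,3}\ne0$ and $\lambda_2\ne0$. So nonemptiness is not determined by the
residues alone. For $d=4$, the case of Painlev\'e~II, $\bv$ is the minimal imaginary
root of $A_2^{(2)}$. The variety is nonempty for every such $\lambda$, even if
$\lambda_{1,4}=0$. Moreover $(\bv,\alpha_1)=(\bv,\alpha_2)=0$, so every step is admissible,
and the affine Weyl group acts on the whole family.
\end{Example}

\begin{thebibliography}{99}\itemsep=0pt\small
\bibitem{BB} Bj\"orner A., Brenti F., Combinatorics of Coxeter groups,
\emph{Graduate Texts in Mathematics}, Vol.~231, Springer, 2005.
\bibitem{Bo} Boalch P., Simply-laced isomonodromy systems,
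\emph{Publ. Math. IH\'ES} \textbf{116} (2012), 1--68.
\bibitem{CB1} Crawley-Boevey W., Geometry of the moment map for representations of
quivers, \emph{Compositio Math.} \textbf{126} (2001), 257--293.
\bibitem{CB2} Crawley-Boevey W., Normality of Marsden--Weinstein reductions for
representations of quivers, \emph{Math. Ann.} \textbf{325} (2003), 55--79.
\bibitem{CBK} Crawley-Boevey W., Kimura Y., On deformed preprojective algebras,
arXiv:2108.00795.
\bibitem{GLS1} Geiss C., Leclerc B., Schr\"oer J., Quivers with relations for
symmetrizable Cartan matrices~I: Foundations, \emph{Invent. Math.} \textbf{209}
(2017), 61--158.
\bibitem{GLS2} Geiss C., Leclerc B., Schr\"oer J., Rigid modules and Schur roots,
arXiv:1812.09663.
\bibitem{HWW} Hausel T., Wong M.L., Wyss D., Arithmetic and metric aspects of open
de Rham spaces, arXiv:1807.04057.
\bibitem{H1} Hiroe K., Linear differential equations on the Riemann sphere and
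representations of quivers, \emph{Duke Math.~J.} \textbf{166} (2017), 855--935.
\bibitem{H2} Hiroe K., Deformation of moduli spaces of meromorphic $G$-connections
on $\mathbb P^1$ via unfolding of irregular singularities, arXiv:2407.20486.
\bibitem{HY} Hiroe K., Yamakawa D., Moduli spaces of meromorphic connections and
quiver varieties, \emph{Adv. Math.} \textbf{266} (2014), 120--151.
\bibitem{HJV} Hoskins V., Jackson J., Vernet T., Moduli spaces of representations of
quivers with multiplicities via non-reductive GIT, arXiv:2510.24559.
\bibitem{Kac} Kac V.G., Infinite-dimensional Lie algebras, 3rd ed., Cambridge
University Press, 1990.
\bibitem{King} King A.D., Moduli of representations of finite-dimensional algebras,
\emph{Quart. J. Math. Oxford} \textbf{45} (1994), 515--530.
\bibitem{Lu} Lusztig G., Quiver varieties and Weyl group actions,
\emph{Ann. Inst. Fourier} \textbf{50} (2000), 461--489.
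\bibitem{Ma} Maffei A., A remark on quiver varieties and Weyl groups,
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.~(5)} \textbf{1} (2002), 649--686.
\bibitem{Na} Nakajima H., Reflection functors for quiver varieties and Weyl group
actions, \emph{Math. Ann.} \textbf{327} (2003), 671--721.
\bibitem{Ne} Negu\c{t} A., Reflection functors for non-simply-laced quiver
varieties, arXiv:2610.30065.
\bibitem{TY} Terada R., Yamakawa D., Symmetries of quiver schemes, arXiv:2404.10424.
\bibitem{Y} Yamakawa D., Quiver varieties with multiplicities, Weyl groups of
non-symmetric Kac--Moody algebras, and Painlev\'e equations, \emph{SIGMA}
\textbf{6} (2010), 087, 43~pages.
\end{thebibliography}

\end{document}
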